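\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\p[1]{\langle#1\rangle}
\newcommand\num{\overline}
\newcommand\bnum{\underline}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\np{\mathrm{NP}}
\newcommand\dio[1]{\mathrm D_{#1}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\title{Division by zero, in reverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek proved that it is decidable, and in fact $\np$-complete, whether a Diophantine equation has a solution in
some model of Robinson's arithmetic~$Q$. We give a short proof of this theorem. Reading the recursion axiom for
multiplication from right to left, we obtain an explicit model of~$Q$ in which terms have short values, and the products
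$0\cdot y$ are left as a parameter. The algorithm guesses the missing values and evaluates; a single homomorphism shows
that it is correct.
\end{abstract}

\section{Introduction}

By the Matiyasevich--Robinson--Davis--Putnam theorem, no algorithm recognizes the Diophantine equations solvable
in~$\N$. Admitting solutions from nonstandard models does not help as long as the models satisfy a modest amount of
induction: undecidability for consistent extensions of $I\Delta_0+\mathit{EXP}$ follows from the work of Gaifman and
Dimitracopoulos~\cite{gd}, and Kaye~\cite{kaye1,kaye2} brought it down to~$IU_1^-$. The corresponding question for open
induction goes back to Shepherdson~\cite{shep}.

With no induction at all, the situation changes. Je\v r\'abek~\cite{jer} showed that for Robinson's arithmetic~$Q$, the
problem is $\np$-complete. The aim of this note is to give a simpler proof of his theorem, in its original formulation.

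\begin{Def}
By a \emph{Diophantine equation} we mean an equation between two terms built from variables using $0,S,+,\cdot$. It is
\emph{$T$-satisfiable} if it has a solution in some model of the theory~$T$. We write $\dio T$ for the set of
$T$-satisfiable Diophantine equations.
\end{Def}

The proof in~\cite{jer}, the only earlier one known to us, begins with a quick reduction to equations $t=\num n$, whose
right-hand side is a numeral. These are hard to handle because $Q$ does not prove $0\cdot y=0$. The argument continues in
four stages: it axiomatizes the universal fragment of~$Q$ by an embedding construction; it builds models of this fragment
from normal forms of terms; it characterizes satisfiability by labellings of subterms; and, as the normal forms may be
exponentially long, it develops a calculus of compressed terms in order to compare them.

We keep the initial reduction, and replace the four stages with two lemmas. Lemma~\ref{lem:model} provides the models.
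Instead of expanding $x\cdot Sy$ to $x\cdot y+x$, we let addition fold $x\cdot y+x$ back into a product. This keeps values
short, and it lets us include predecessors from the outset, so that we get models of $Q$ itself. Lemma~\ref{lem:lift}
lifts a solution of $t=\num n$ from an arbitrary model to one of ours. Here, the point is to write every unknown value
other than $0,\dots,n$ as $S^{n+1}$ of something: these $n+1$ successors survive in all nonstandard values computed from
it, so none of those can be mistaken for~$n$.

Several ideas are due to Je\v r\'abek: the initial reduction (Lemma~\ref{lem:hole}), the derivation of $\np$-hardness
from~\cite{ma} (Corollary~\ref{cor:hard}), and the use of term models with prescribed values of $0\cdot y$. Our folding
clause is also a relative of the rules that he uses to minimize compressed terms \cite[Lemma~3.4]{jer}; the difference is
that we make it the definition of the model. The only result we use without proof is the theorem of Manders and
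Adleman~\cite{ma}, and it is needed only for the lower bound.

\section{Robinson wins in fewer moves}

We first fix the axioms and some notation.

\begin{Def}
The axioms of $Q$ are
\begin{gather}
\tag{Q1}Sx\ne0,\\
\tag{Q2}Sx=Sy\to x=y,\\
\tag{Q3}x=0\lor\exists y\,Sy=x,\\
\tag{Q4}x+0=x,\\
\tag{Q5}x+Sy=S(x+y),\\
\tag{Q6}x\cdot0=0,\\
\tag{Q7}x\cdot Sy=x\cdot y+x.
\end{gather}
For $n\in\N$, the numeral $\num n$ is $S^n0$, while $\bnum n$ is a closed term of value~$n$ and length $O(\log(n+2))$
obtained from the binary expansion of~$n$. The number of symbols in a term~$t$ is denoted~$|t|$.
\end{Def}

For all $k,m,n\in\N$, the theory $Q$ proves
\begin{gather}
\label{eq:add}x+S^ky=S^k(x+y),\\
\label{eq:num}\num m\cdot S^ky=S^{mk}(\num m\cdot y),\\
\label{eq:mul}S^kx\cdot Sy=S^k(S^kx\cdot y+x),\\
\label{eq:split}x=\num0\lor\dots\lor x=\num n\lor\exists y\,x=S^{n+1}y,\\
\label{eq:large}S^{n+1}y\ne\num n.
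\end{gather}
Indeed, \eqref{eq:add} and~\eqref{eq:num} follow from Q4, Q5, and Q7 by induction on~$k$; \eqref{eq:mul} is Q7 combined
with~\eqref{eq:add}; \eqref{eq:split} is iterated Q3; and \eqref{eq:large} follows from Q1 and~Q2. In particular, $Q$
proves $x+\num k=S^kx$ and $\num m\cdot\num k=\num{mk}$, hence it evaluates closed terms correctly, and it proves that
distinct numerals are unequal.

\subsection{The black hole}

The first step is \cite[Lemma~2.2]{jer}. We include its proof for completeness.

\begin{Lem}\label{lem:hole}
Given an equation $t_0=t_1$, we can in polynomial time either establish that it is $Q$-satisfiable, or find $i<2$ and a
number~$n$, written in binary, such that $Q\vdash t_i=\num n$.
\end{Lem}
\begin{proof}
Extend $\N$ by an element~$\infty$. Put $\infty\cdot0=0$, and let every other operation with an argument $\infty$
return~$\infty$. This is a model of~$Q$. Evaluate $t_0$ and~$t_1$ in it with all variables set to~$\infty$.

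If a subterm~$u$ gets a finite value~$n$, then either all its immediate subterms get finite values, or it is a product
whose right factor gets value~$0$. By induction on~$u$, it follows that $n\le2^{|u|}$ and $Q\vdash u=\num n$. Thus the
evaluation takes polynomial time, and if some $t_i$ has a finite value, we are done. Otherwise both sides have
value~$\infty$, and we have found a solution.
\end{proof}

\subsection{Models with folded products}

Our models consist of $\N$ and of copies of~$\Z$, each named by a formal expression.

\begin{Def}\label{def:model}
Fix a set $A$ of symbols, called \emph{atoms}. We generate two sorts of formal expressions, \emph{elements} $a,b$ and
\emph{roots}~$g$, by the grammar
\begin{align*}
a,b&::=m\mid\p{g,k},\\
g&::=\alpha\mid[a+g]\mid[m\cdot g]\mid[g,k,b],
\end{align*}
where $m\in\N$, $k\in\Z$, $\alpha\in A$, and $b\ne0$ in the last clause. We call $k$ the \emph{offset} of $\p{g,k}$. The
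intended meaning of $\p{g,k}$ is $S^kg$, and that of $[g,k,b]$ is $S^kg\cdot b+g$. Accordingly, we adopt the convention
that
\[[g,k,0]\text{ stands for }[0+g].\]

Let $M$ be the set of elements, and $G$ the set of roots. Putting $Sm=m+1$ and $S\p{g,k}=\p{g,k+1}$ defines a bijection
$S\colon M\to M\smallsetminus\{0\}$. For any function $f\colon G\to M$, let $M_f=\p{M,0,S,\oplus,\odot}$, where for
$m,m'\in\N$,
\begin{align}
\tag{a}a\oplus m&=S^ma,\\
\tag{b}a\oplus\p{g,l}&=\begin{cases}
  \p{[g,k,Sb],l}&\text{if $a=\p{[g,k,b],k}$ for some $k\in\Z$, $b\in M$,}\\
  \p{[a+g],l}&\text{otherwise,}\end{cases}\\
\tag{c}m\odot m'&=mm',\qquad\p{g,k}\odot0=0,\\
\tag{d}m\odot\p{g,k}&=\begin{cases}f(g)&\text{if $m=0$,}\\\p{[m\cdot g],mk}&\text{if $m>0$,}\end{cases}\\
\tag{e}\p{g,k}\odot Sb&=\p{[g,k,b],k}.
\end{align}
\end{Def}

The first case of~(b) is the folding clause. It includes $b=0$ by our convention, and it is unambiguous: $k$ is the
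offset of~$a$, and $b$ is determined by the root of~$a$.

\begin{Lem}\label{lem:model}
For every $f$, the structure $M_f$ is a model of~$Q$.
\end{Lem}
\begin{proof}
Axioms Q1--Q3 hold as $S$ is a bijection onto $M\smallsetminus\{0\}$. Clause~(a) gives Q4, and Q5 for $y\in\N$. For other
$y$, Q5 holds because the root of the result in~(b) does not depend on~$l$. Clause~(c) gives Q6.

For $x\in\N$, axiom Q7 is immediate from (a), (c), and~(d). If $x=\p{g,k}$, then (e) and~(b) give
\begin{align*}
x\odot S0&=\p{[0+g],k}=0\oplus x=(x\odot0)\oplus x,\\
x\odot SSb&=\p{[g,k,Sb],k}=\p{[g,k,b],k}\oplus x=(x\odot Sb)\oplus x.
\end{align*}
Every $y\in M$ is $0$ or of the form~$Sb$, so Q7 holds.
\end{proof}

\begin{Exm}
The equation $x\cdot y+x\cdot SSSy=\num8$, considered in~\cite{jer}, is solved by $x=0$ and $y=\p{\alpha,9}$ in any $M_f$
with $f(\alpha)=4$. To see the effect of folding, notice that for $m>0$, the product $\p{g,k}\odot m$ is just
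$\p{[g,k,m-1],k}$, whereas expanding it by Q7 would produce $m$ summands.
\end{Exm}

\subsection{Lifting solutions}

We now show that the models $M_f$ suffice, and that the variables and the function~$f$ only need to take values in the
set
\[W_n=\{0,\dots,n\}\cup\{\p{\alpha,n+1}:\alpha\in A\}.\]

\begin{Lem}\label{lem:lift}
If $t(\vec x)=\num n$ is $Q$-satisfiable, then for some set of atoms~$A$ and some $f\colon G\to W_n$, it has a solution
in~$M_f$ consisting of elements of~$W_n$.
\end{Lem}
\begin{proof}
Let $\vec c$ be a solution in $N\vDash Q$, and use the elements of~$N$ as atoms. Call an expression \emph{nonnegative} if
no negative integer occurs anywhere in it. We interpret nonnegative expressions in~$N$ according to their intended
meaning:
\begin{align*}
h(m)&=\num m,&h(\alpha)&=\alpha,&h([m\cdot g])&=\num m\cdot h(g),\\
h(\p{g,k})&=S^kh(g),&h([a+g])&=h(a)+h(g),&h([g,k,b])&=S^kh(g)\cdot h(b)+h(g).
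\end{align*}
By Q6, the last formula is also valid for $b=0$. For nonnegative $b$ and $\p{g,k}$, we have $h(Sb)=Sh(b)$, and
by~\eqref{eq:mul},
\begin{equation}\label{eq:key}
h(\p{[g,k,b],k})=S^kh(g)\cdot h(Sb).
\end{equation}

By~\eqref{eq:split}, $h$ maps $W_n$ onto~$N$. We can thus choose $\vec a$ in~$W_n$ such that $h(\vec a)=\vec c$, and
$f\colon G\to W_n$ such that $h(f(g))=0\cdot h(g)$ for all nonnegative~$g$. Put
\[P=\N\cup\{\p{g,k}:\text{$g$ is nonnegative and $k>n$}\}\supseteq W_n.\]

\emph{The set $P$ is a substructure of~$M_f$.} Let the arguments of an operation be in~$P$. If the result is neither a
number nor a value of~$f$, its offset is at least as large as the offset of one of the arguments, hence it exceeds~$n$.
The only place where an integer is decreased is the passage from $Sb$ to~$b$ in~(e), and $Sb\in P$ ensures that $b$ is
nonnegative. Thus the result is in~$P$.

\emph{The restriction of $h$ to $P$ is a homomorphism to~$N$.} It preserves $0$ and~$S$, hence it respects (a) and~(c). It
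respects~(d) by~\eqref{eq:num} and the choice of~$f$, and (e) by~\eqref{eq:key}. In both cases of~(b), the root of the
result is mapped to $h(a)+h(g)$: in the second case by definition, and in the first case because \eqref{eq:key} gives
\[h([g,k,Sb])=S^kh(g)\cdot h(Sb)+h(g)=h(a)+h(g).\]
The result is therefore mapped to $S^l(h(a)+h(g))$, which equals $h(a)+h(\p{g,l})$ by~\eqref{eq:add}.

Consequently, the value of $t(\vec a)$ in~$M_f$ lies in~$P$, and $h$ maps it to $t^N(\vec c)=\num n$.
By~\eqref{eq:large}, this value is not a pair $\p{g,k}$ with $k>n$. So it is a number, and that number must be~$n$.
\end{proof}

\begin{Thm}[Je\v r\'abek]\label{thm:dec}
The set $\dio Q$ is decidable.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:hole}, it is enough to treat equations $t=\num n$. Fix a set $A$ of $|t|$ atoms, and run the following
nondeterministic procedure.
\begin{enumerate}
\item For each variable of~$t$, guess a value in~$W_n$.
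\item Evaluate $t$ from the bottom up by Definition~\ref{def:model}, keeping an initially empty table for~$f$. When
clause~(d) asks for $f(g)$, look it up; if it is not in the table, guess a value in~$W_n$ and record it.
\item Accept if the value of $t$ is~$n$.
\end{enumerate}
If a run accepts, extend its table to a total function~$f$. Then the equation has a solution in~$M_f$, which is a model
of~$Q$ by Lemma~\ref{lem:model}.

Conversely, if the equation is $Q$-satisfiable, take the function~$f$ and the solution from Lemma~\ref{lem:lift}. The
evaluation of~$t$ uses one element of~$W_n$ for each variable, and at most one value of~$f$ for each multiplication sign,
so it involves at most $|t|$ atoms. Renaming these injectively to members of our fixed set~$A$, we obtain an accepting
run. There are only finitely many runs, and we can try them all.
\end{proof}

\section{Computational complexity}

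As in~\cite{jer}, the lower bound rests on the following result.

\begin{Thm}[Manders and Adleman~\cite{ma}]\label{thm:ma}
It is $\np$-complete to decide, for $a,b,c\in\N$ given in binary, whether $ax^2+by=c$ has a solution in~$\N$.
\end{Thm}

\begin{Cor}\label{cor:hard}
The set $\dio T$ is $\np$-hard for every consistent theory $T$ that proves all universal consequences of~$Q$.
\end{Cor}
\begin{proof}
Instances with $ab=0$ can be solved in polynomial time, so assume $a,b>0$, and consider the equation
\begin{equation}\label{eq:ma}
\bnum a\cdot(x\cdot x)+\bnum b\cdot y=\bnum c.
\end{equation}
If it has a solution in~$\N$, the corresponding numerals solve it in every model of~$T$.

Conversely, let $x,y$ be a solution in a model of~$Q$, and call elements of the form $S^{c+1}z$ \emph{large}. The
left-hand side of~\eqref{eq:ma} is not large by~\eqref{eq:large}. Hence $y$ is not large by \eqref{eq:add}
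and~\eqref{eq:num}, and \eqref{eq:split} gives $y=\num m$ for some~$m$. The left-hand side now equals
$S^{bm}(\num a\cdot(x\cdot x))$, so $x$ is not large by \eqref{eq:num} and~\eqref{eq:mul}. Thus $x$ is a numeral as well,
and we have a solution in~$\N$. It follows that if \eqref{eq:ma} has no solution in~$\N$, then its unsolvability is a
universal consequence of~$Q$, hence a theorem of~$T$.
\end{proof}

For the upper bound, we only need to time the procedure that we already have.

\begin{Thm}[Je\v r\'abek]\label{thm:np}
The set $\dio Q$ is $\np$-complete.
\end{Thm}
\begin{proof}
In view of Corollary~\ref{cor:hard} and Lemma~\ref{lem:hole}, it remains to show that the procedure from
Theorem~\ref{thm:dec} runs in time polynomial in $|t|$ and $\log(n+2)$, when integers are written in binary. We claim that
in any run, the value of each subterm~$u$
\begin{enumerate}
\item contains at most $|u|$ occurrences of atoms and of pairs of square brackets, and
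\item contains only integers of absolute value at most $(n+2)^{|u|}$.
\end{enumerate}
Both bounds hold for $0$ and for guessed values, and we proceed by induction on~$u$. For the first, each operation copies
the atoms and brackets of each argument at most once, and adds at most one pair of brackets. For the second, if $p,q\ge2$
bound the integers in the arguments, then those in the result are bounded by $p+1\le2p$ for~$S$, and by $pq$ for $\oplus$
and~$\odot$, unless the result is a guessed value.

Thus all values have bit length $O(|t|^2\log(n+2))$. There are at most $|t|$ evaluation steps, and each amounts to
comparing and copying such expressions, searching a table with at most $|t|$ entries, and doing arithmetic on binary
integers.
\end{proof}

\section{Conclusion}

A certificate of satisfiability for $t=\num n$ can be taken to be just a solution, together with a short table of
products $0\cdot y$, in a model that is otherwise fixed in advance. The same certificates yield the extension of the
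theorem stated in \cite[Proposition~4.1]{jer}.

\begin{Prop}
It is $\np$-complete to decide whether an existential sentence holds in some model of~$Q$, provided that its positive
atomic subformulas all have the form $t=\bnum m$.
\end{Prop}
\begin{proof}
Hardness follows from~\eqref{eq:ma}. For membership in~$\np$, put the matrix in negation normal form, and let $n$ bound
all the numbers~$m$. In the proof of Lemma~\ref{lem:lift}, any equation $t=\bnum m$ with $m\le n$ satisfied by $\vec c$
in~$N$ is satisfied by $\vec a$ in~$M_f$, by the argument given there for $m=n$. So is any inequation $t\ne u$, since $h$
is a homomorphism on~$P$. Hence it suffices to run our procedure on all terms of the sentence with a common table, and to
evaluate the matrix.
\end{proof}

We have bypassed, rather than reproved, the axiomatization of the universal fragment of~$Q$ in~\cite{jer}, which is of
interest in its own right. Je\v r\'abek also asks whether $Q$-satisfiability is decidable for arbitrary existential
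sentences. Our argument does not answer this: the homomorphism $h$ need not be injective, so an equation between two
nonconstant terms may hold in~$N$ without lifting to~$M_f$.

\begin{thebibliography}{9}

\bibitem{gd}
Haim Gaifman and Constantinos Dimitracopoulos, \emph{Fragments of Peano's arithmetic and the MRDP theorem}, in: Logic and
algorithmic, Monographie de L'Enseignement Math\'ematique no.~30, Universit\'e de Gen\`eve, 1982, pp.~187--206.

\bibitem{jer}
Emil Je\v r\'abek, \emph{Division by zero}, Archive for Mathematical Logic 55 (2016), pp.~997--1013. Statement numbers
refer to arXiv:1604.07309.

\bibitem{kaye1}
Richard Kaye, \emph{Diophantine induction}, Annals of Pure and Applied Logic 46 (1990), no.~1, pp.~1--40.

\bibitem{kaye2}
Richard Kaye, \emph{Hilbert's tenth problem for weak theories of arithmetic}, Annals of Pure and Applied Logic 61 (1993),
no.~1--2, pp.~63--73.

\bibitem{ma}
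Kenneth~L. Manders and Leonard~M. Adleman, \emph{NP-complete decision problems for binary quadratics}, Journal of Computer
and System Sciences 16 (1978), no.~2, pp.~168--184.

\bibitem{shep}
John~C. Shepherdson, \emph{A nonstandard model for a free variable fragment of number theory}, Bulletin de l'Acad\'emie
Polonaise des Sciences, S\'erie des Sciences Math\'ematiques, Astronomiques et Physiques 12 (1964), no.~2, pp.~79--86.

\end{thebibliography}

\end{document}
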